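\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximal $CP$-Violation from the Least Breaking of Scaling in the Neutrino Mass Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The measured reactor angle excludes the Strong Scaling Ansatz (SSA), in which the $\mu$ and $\tau$ columns of the Majorana neutrino mass matrix are proportional. Numerical studies with one broken entry have linked the breaking of SSA to maximal $CP$-violation. We treat arbitrary complex breaking of all three scaling relations, exactly in $\theta_{13}$. Its size $\eps$ is the largest relative deviation from a common ratio, and we obtain the minimum of $\eps$ over $\theta_{23}$ and $\delta$ in closed form. For normal hierarchy, the least broken matrix has exactly $\delta=\pm\pi/2$ and $\theta_{23}=\pi/4$, although no symmetry is imposed. At the best-fit values of $\theta_{12}$, $\theta_{13}$ and the mass splittings, the same holds at every fixed mass sum up to $69$ meV. At these values every mass matrix obeys the sharp bound $\eps\geq0.29$. Every matrix with $\eps\leq0.35$ has inverted hierarchy, violates $CP$ and gives $20<|M_{ee}|/\mathrm{meV}<45$. If its breaking parameters are real, the Dirac phase is also confined, with $|J_{CP}|>0.025$ for $\eps\leq0.30$.
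\end{abstract}

Since its discovery at Daya Bay \cite{DB}, the reactor angle $\theta_{13}$ has become a precisely known parameter. The global fit of Ref.~\cite{NuFit}, including Super-Kamiokande atmospheric data, has the best-fit values
\begin{equation}
\begin{gathered}
s_{12}^2=0.308,\qquad \Delta m^2_{21}=74.9\ \mathrm{meV}^2,\\
s_{13}^2=0.02215,\qquad \Delta m^2_{31}=2513\ \mathrm{meV}^2\quad\text{(NH)},\\
s_{13}^2=0.02231,\qquad \Delta m^2_{32}=-2484\ \mathrm{meV}^2\quad\text{(IH)},
\end{gathered}
\label{data}
\end{equation}
for normal (NH) and inverted (IH) hierarchy, with $s_{ij}\equiv\sin\theta_{ij}$ and $c_{ij}\equiv\cos\theta_{ij}$. The atmospheric angle lies between $41^\circ$ and $50^\circ$ at $3\sigma$, and the Dirac phase $\delta$ is poorly known. We leave these two parameters free. The numbers derived below are evaluations of closed formulae at the values (\ref{data}).

In the basis of diagonal charged lepton masses, the Strong Scaling Ansatz (SSA) of Mohapatra and Rodejohann \cite{MR} (see also Ref.~\cite{GL}) is
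\begin{equation}
M=\begin{pmatrix}A&B&B/s\\ B&D&D/s\\ B/s&D/s&D/s^2\end{pmatrix}.
\label{SSA}
\end{equation}
It gives IH with $m_3=\theta_{13}=0$, so it must be broken. Ref.~\cite{MR} proposed multiplying one of the three ratios $M_{l\mu}/M_{l\tau}$ by $1+\kappa$. Verma \cite{Verma} scanned the case $l=\tau$ with real $\kappa$. He concluded that the breaking is sizeable, that $CP$-violation is necessary and close to maximal, and that one Majorana phase is near $\pm50^\circ$. A recent scan of all three real cases \cite{KGV} found only IH solutions, and reported necessary $CP$-violation for $l=\tau$ and, when $1\leq\kappa\leq1.2$, for $l=e$. Other specific breakings are studied in Ref.~\cite{other}. Exactly maximal $\delta$ has been obtained by replacing scaling with a generalized $CP$ symmetry \cite{SRG}, modelled on $\mu$--$\tau$ reflection \cite{refl}. All of these conclusions rest on a chosen pattern or symmetry. Here we determine how close to SSA an arbitrary mass matrix can be, and what closeness implies for $CP$-violation.

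The general broken form of Eqn.~(\ref{SSA}) obeys
\begin{equation}
M_{l\mu}=s(1+\kappa_l)M_{l\tau},\qquad l=e,\mu,\tau,
\label{broken}
\end{equation}
with complex $s\neq0$ and complex $\kappa_l$. We define the size of the breaking by
\begin{equation}
\eps=\min\,\max_l|\kappa_l|,
\label{eps}
\end{equation}
where the minimum is over all ways of writing $M$ in the form (\ref{broken}). We put $\eps=1$ if none of them has all $|\kappa_l|<1$. The one-parameter patterns above have $\eps=|\kappa|/(2+\kappa)$ for $\kappa>-1$. A transformation $M\to KMK$ with $K$ diagonal and invertible multiplies the three ratios by a common factor and leaves $\eps$ unchanged. This includes rephasing, and also one-loop running below the seesaw scale in the Standard Model and its minimal supersymmetric extension \cite{MR}.

We write $M=U\,\diag(m_1,m_2,m_3)\,U^T$, where $U$ is the standard mixing matrix multiplied on the right by $\diag(1,e^{i\alpha},e^{i(\beta+\delta)})$, as in Refs.~\cite{MR,Verma}. With $\lambda_1=m_1$, $\lambda_2=m_2e^{2i\alpha}$ and $\lambda_3=m_3e^{2i\beta}$, this is
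\begin{equation}
M=\begin{pmatrix}1&0\\0&V\end{pmatrix}M'\begin{pmatrix}1&0\\0&V^T\end{pmatrix},
\qquad M'=O\,\diag(\lambda_1,\lambda_2,\lambda_3)\,O^T,
\label{param}
\end{equation}
\begin{equation}
O=\begin{pmatrix}c_{12}c_{13}&s_{12}c_{13}&s_{13}\\-s_{12}&c_{12}&0\\-c_{12}s_{13}&-s_{12}s_{13}&c_{13}\end{pmatrix},
\qquad
V=\begin{pmatrix}c_{23}&s_{23}e^{i\delta}\\-s_{23}&c_{23}e^{i\delta}\end{pmatrix}.
\label{OV}
\end{equation}
Up to the unphysical phases of its rows, $V$ runs over all of $U(2)$ as $\theta_{23}$ and $\delta$ vary. The masses are distinct, and the numbers $u_i\equiv|U_{ei}|^2$ are positive and sum to one.

The size of the breaking has to enter any claim that $CP$-violation is necessary, even for the pattern of Ref.~\cite{Verma}. For a real matrix with non-zero entries, that pattern is just the vanishing minor $(M^{-1})_{e\tau}=0$ \cite{LC}. At $\delta=0$ this reads
\[
\tan\theta_{23}=\frac{s_{13}\,(1/\lambda_3-c_{12}^2/\lambda_1-s_{12}^2/\lambda_2)}{s_{12}c_{12}\,(1/\lambda_2-1/\lambda_1)}.
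\]
For NH with $m_1=7$ meV and $\lambda=(m_1,m_2,-m_3)$ it gives the allowed value $\theta_{23}\approx41.7^\circ$, with $CP$ conserved.

We first bound $\eps$ from below. Let $x_l=(M_{l\mu},M_{l\tau})^T$, let $S$ be the $\mu\tau$ block of $M$, and for $w\geq0$ define
\begin{equation}
G(w)=w\,x_ex_e^\dagger+x_\mu x_\mu^\dagger+x_\tau x_\tau^\dagger=w\,x_ex_e^\dagger+SS^\dagger .
\end{equation}
In particular, $G(1)$ is the $\mu\tau$ block of $H=MM^\dagger$. If $\eps<1$, the best choice of $s$ gives the three constraints
\begin{equation}
|M_{l\mu}-sM_{l\tau}|^2\leq\eps^2|s|^2|M_{l\tau}|^2 .
\label{disc}
\end{equation}
Adding them with weights $(w,1,1)$, we find
\begin{equation}
G_{\mu\mu}+(1-\eps^2)|s|^2G_{\tau\tau}\leq2\,\mathrm{Re}(s^*G_{\mu\tau}).
\label{sum}
\end{equation}
The left side is at least $2|s|\sqrt{(1-\eps^2)G_{\mu\mu}G_{\tau\tau}}$, and the right side is at most $2|s||G_{\mu\tau}|$. Hence
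\begin{equation}
\det G\leq\eps^2G_{\mu\mu}G_{\tau\tau},\qquad\text{and so}\qquad
\eps^2\geq f(w)\equiv\frac{4\det G(w)}{[\tr G(w)]^2}.
\label{cassels}
\end{equation}
Both inequalities are trivial for $\eps=1$. The first is the complex form of Cassels' reverse Cauchy--Schwarz inequality \cite{Cassels}. If $0<f(w)=\eps^2<1$, every step is an equality, which requires
\begin{equation}
G_{\mu\mu}=G_{\tau\tau},\qquad s=\frac{e^{i\arg G_{\mu\tau}}}{\sqrt{1-\eps^2}} .
\label{equal}
\end{equation}

The matrix $V$ acts as $G\to VGV^\dagger$, so $f$ is independent of $\theta_{23}$ and $\delta$. To compute it, let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$ and put
\begin{equation}
T=\tr G(1)=\sum_i(1-u_i)m_i^2,\qquad P=\det G(1)=\sum_iu_im_j^2m_k^2,\qquad\gamma=\frac{2P}{T},
\end{equation}
\begin{equation}
W_k=u_iu_j|\lambda_i-\lambda_j|^2,\qquad Q=\sum_kW_k,\qquad n=\frac1Q\sum_kW_km_k^2 .
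\label{n}
\end{equation}
All these quantities are positive. By Eqn.~(\ref{param}), $M_{ee}=\sum u_i\lambda_i$ and $|\det S|=|\sum u_i\lambda_j\lambda_k|$. The identity $\sum u_i|z_i|^2-|\sum u_iz_i|^2=\sum_{i<j}u_iu_j|z_i-z_j|^2$, applied to $z_i=\lambda_i$ and to $z_i=\lambda_j\lambda_k$, gives
\begin{equation}
x_e^\dagger x_e=H_{ee}-|M_{ee}|^2=Q,\qquad P-|\det S|^2=nQ .
\label{ident}
\end{equation}
Since $x_ex_e^\dagger$ has rank one, the trace and determinant of $G$ are both linear in $w$:
\begin{equation}
\tr G=T+(w-1)Q,\qquad\det G=P+(w-1)nQ .
\end{equation}
Note that $T-Q=\tr SS^\dagger>0$, because $S=0$ would give $P=0$. Differentiation yields
\begin{equation}
f'(w)=\frac{4nQ^2(w_0-w)}{(\tr G)^3},\qquad w_0=1+\frac{T(n-\gamma)}{nQ}.
\label{w0}
\end{equation}
The strongest bound therefore comes from $w_*=\max(w_0,0)$. It is $\eps\geq\eps_0>0$, where
\begin{equation}
\eps_0^2=f(w_*)=
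\begin{cases}
\dfrac{n^2}{nT-P},&w_0>0,\\[3mm]
\dfrac{4(P-nQ)}{(T-Q)^2},&w_0\leq0 .
\end{cases}
\label{eps0}
\end{equation}

We now show that this bound is attained, and find where. There is nothing to prove if $\eps_0=1$, so let $\eps_0<1$. Choose a unitary $V_0$ such that $V=V_0$ gives $G(w_*)=\diag(g_1,g_2)$ with $g_1>g_2>0$, and mark quantities at $V=V_0$ with a tilde. Define
\begin{equation}
Z=\diag(1/g_1,-1/g_2),\qquad F(x)=x^\dagger Zx,\qquad Y=\tilde S^\dagger Z\tilde S .
\end{equation}
In this basis,
\begin{equation}
\frac{f'(w_*)}{f(w_*)}=\tilde x_e^\dagger\tilde G^{-1}\tilde x_e-\frac{2Q}{g_1+g_2}=-\frac{g_1-g_2}{g_1+g_2}\,F(\tilde x_e).
\end{equation}
By Eqn.~(\ref{w0}), $F(\tilde x_e)\geq0$ and $w_*F(\tilde x_e)=0$. Since $w_*F(\tilde x_e)+\tr Y=\tr(Z\tilde G)=0$, the Hermitian matrix $Y$ is traceless.

The first condition in Eqn.~(\ref{equal}) holds exactly when, up to row phases,
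\begin{equation}
V=V_\chi V_0,\qquad V_\chi=\frac1{\sqrt2}\begin{pmatrix}1&e^{i\chi}\\1&-e^{i\chi}\end{pmatrix}.
\label{Vchi}
\end{equation}
Then $G_{\mu\tau}=(g_1-g_2)/2$, and the second condition fixes $s=s_0\equiv(g_1+g_2)/(g_1-g_2)$. Using $\eps_0^2s_0^2=s_0^2-1$, we find for any vector $x=(x_1,x_2)^T=V_\chi\tilde x$ that
\begin{equation}
\eps_0^2s_0^2|x_2|^2-|x_1-s_0x_2|^2=\frac{2g_1g_2}{g_1-g_2}\,F(\tilde x).
\end{equation}
So a row obeys Eqn.~(\ref{disc}) with $\eps=\eps_0$ and $s=s_0$ exactly when $F(\tilde x)\geq0$. The $e$ row always does. The $\mu$ and $\tau$ rows correspond to $\tilde x=\tilde S\,(1,\pm e^{i\chi})^T/\sqrt2$, for which $F=\pm\mathrm{Re}(Y_{12}e^{i\chi})$. Therefore $\eps=\eps_0$ if and only if $V$ has the form (\ref{Vchi}) with
\begin{equation}
\mathrm{Re}(Y_{12}e^{i\chi})=0,
\label{chi}
\end{equation}
and this equation always has a solution.

If $w_0>0$ and $\det S\neq0$, the solution is unique up to $\chi\to\chi+\pi$, which exchanges $\mu$ and $\tau$. To see this, note that $F(\tilde x_e)=0$ makes both components of $\tilde x_e$ non-zero, so that $\tilde G_{12}=0$ forces $\tilde S_{12}\neq0$. Put $r=g_2/g_1<1$. If $Y_{12}$ vanished, we would have $\tilde S_{22}=r\tilde S_{11}^*\tilde S_{12}/\tilde S_{12}^*$. Then $\tr Y=0$ would reduce to $|\tilde S_{12}|^2=r|\tilde S_{11}|^2$. Together these give $\tilde S_{11}\tilde S_{22}=\tilde S_{12}^2$, contrary to $\det S\neq0$.

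Suppose, in addition, that the $\lambda_i$ are real. Then $\eps_0<1$ automatically. Otherwise, at $V=1$, the real matrix $S^2+w_0x_ex_e^T$ would be a multiple of the identity, and $S$ would commute with $x_ex_e^T$. The vector orthogonal to $x_e$ would then give an eigenvector of $M'$ with no $e$ component, whereas all $u_i>0$. Since $M'$ is real, $V_0$ can be taken to be a real rotation. Then $Y_{12}$ is real and non-zero, and Eqn.~(\ref{chi}) gives $\chi=\pm\pi/2$. The row $(1,\pm i)$ is a left eigenvector of every real rotation, so
\begin{equation}
e^{i\delta}\tan\theta_{23}=V_{12}/V_{11}=\pm i .
\end{equation}
We have thus proved our first result.

\medskip\noindent
\textbf{(I)} \textit{For given masses, Majorana phases, $\theta_{12}$ and $\theta_{13}$, the minimum of $\eps$ over $\theta_{23}$ and $\delta$ is $\eps_0$ of Eqn.~(\ref{eps0}). If the $\lambda_i$ are real, $w_0>0$ and $\det S\neq0$, it is attained only at $\theta_{23}=\pi/4$, $\delta=\pm\pi/2$.}
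\medskip

It remains to vary the Majorana phases and the lightest mass. Raising all $m_i^2$ by the same amount adds a multiple of the identity to $G(1)$. This leaves $T^2-4P$ and $T/2-m_k^2$ fixed, and increases $T$. Hence
\begin{equation}
f(1)=1-\frac{T^2-4P}{T^2}\qquad\text{and}\qquad\gamma-m_k^2=\frac T2-m_k^2-\frac{T^2-4P}{2T}
\label{mono}
\end{equation}
both increase with the lightest mass, in either hierarchy.

Consider NH first. We use only $0.63<u_1<0.72$, $u_3<0.03$ and $\Delta m^2_{21}/\Delta m^2_{31}<0.04$, which hold throughout the $3\sigma$ ranges of Ref.~\cite{NuFit}. At $m_1=0$ we have $P=u_1m_2^2m_3^2$, $nQ=(1-u_1)P$, $0.97<T/m_3^2<1.04$ and $Q\leq H_{ee}<0.07m_3^2$. Therefore
\begin{equation}
\frac{\gamma}{m_2^2}=\frac{2u_1m_3^2}{T}>1,\qquad\frac n\gamma=\frac{(1-u_1)T}{2Q}>1\qquad(m_1=0).
\label{zero}
\end{equation}
With Eqn.~(\ref{mono}) and $\gamma\leq T/2$, this gives $m_2^2<\gamma<m_3^2$ for every $m_1$.

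Let a bar denote the choice $\lambda=(m_1,m_2,-m_3)$, for which
\begin{equation}
\bar W_1=u_2u_3(m_3+m_2)^2,\quad\bar W_2=u_1u_3(m_3+m_1)^2,\quad\bar W_3=u_1u_2(m_2-m_1)^2 .
\end{equation}
As $m_1$ grows, $\bar W_1$ and $\bar W_2$ increase, while $\bar W_3$ decreases to zero. The quantity
\begin{equation}
\bar Q(\bar n-\gamma)=\bar W_3(m_3^2-\gamma)-\bar W_2(\gamma-m_2^2)-\bar W_1(\gamma-m_1^2)
\label{mstar}
\end{equation}
is therefore strictly decreasing and eventually negative. It starts positive by Eqn.~(\ref{zero}), so it has a single zero $m_1=m_*>0$.

For $m_1\leq m_*$ we have $m_2^2<\gamma\leq\bar n<m_3^2$. For arbitrary Majorana phases, the triangle inequality gives $W_3\geq\bar W_3$ and $W_{1,2}\leq\bar W_{1,2}$. Since $\sum\bar W_k(m_k^2-\bar n)=0$,
\begin{equation}
Q(n-\bar n)=\sum_k(W_k-\bar W_k)(m_k^2-\bar n)\geq0,
\end{equation}
each term being non-negative. Equality holds only if $\lambda=(m_1,m_2,-m_3)$ up to an unphysical common phase. Now $n\geq\bar n\geq\gamma$ implies $w_0\geq1$, and $n^2/(nT-P)$ increases strictly with $n$ for $n\geq\gamma$. Thus
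\begin{equation}
\eps\geq\bar\eps(m_1)\equiv\frac{\bar n}{\sqrt{\bar nT-P}}\qquad(m_1\leq m_*).
\label{epsNH}
\end{equation}
At the barred point $|\det S|=u_1m_2m_3+u_2m_1m_3-u_3m_1m_2>0$, so the second part of (I) applies and settles the case of equality. Finally, for $m_1>m_*$, Eqns.~(\ref{cassels}) and (\ref{mono}) give $\eps^2\geq f(1)>\bar\eps(m_*)^2$, because $f(1)=\bar\eps^2$ at $m_*$. This proves the main result.

\medskip\noindent
\textbf{(II)} \textit{For NH and each $m_1\leq m_*$, every mass matrix obeys Eqn.~(\ref{epsNH}). Equality holds if and only if}
\begin{equation}
\delta=\pm\frac\pi2,\qquad\theta_{23}=\frac\pi4,\qquad(\lambda_1,\lambda_2,\lambda_3)\propto(m_1,m_2,-m_3).
\label{max}
\end{equation}
\textit{The minimum of $\eps$ over all NH matrices occurs at some $m_1\leq m_*$, so it too requires Eqn.~(\ref{max}).}
\medskip

These matrices have the $\mu$--$\tau$ reflection symmetry of Ref.~\cite{refl}, which here is a consequence of least breaking. The Jarlskog invariant \cite{J},
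\begin{equation}
J_{CP}=\tfrac12\sqrt{u_1u_2u_3}\,\sin2\theta_{23}\sin\delta ,
\label{J}
\end{equation}
takes the largest modulus that $\theta_{12}$ and $\theta_{13}$ permit, $|J_{CP}|=0.0336$. The conclusion is stable. The matrices with $\eps$ at most a given number below one form a compact set, since $f(1)\to1$ at large $m_1$ and Eqn.~(\ref{sum}) keeps $s$ away from $0$ and $\infty$. So $|J_{CP}|$ tends to its maximum along any sequence on which $\eps$ tends to its minimum.

With the values (\ref{data}), Eqn.~(\ref{mstar}) gives $m_*\approx7.4$ meV, or $\sum m_i\approx69.5$ meV. Result (II) thus covers the whole range left by the limit $\sum m_i<64$ meV of Ref.~\cite{DESI}, which assumes standard cosmology. Table~\ref{tabNH} lists $\bar\eps$, which is smallest near $m_1=5$ meV. At that mass and $\delta=\pi/2$, the least broken matrix is
\begin{equation}
M=\begin{pmatrix}5.28&1.61-5.92i&-1.61-5.92i\\1.61-5.92i&28.79-0.34i&20.33\\-1.61-5.92i&20.33&28.79+0.34i\end{pmatrix}\mathrm{meV}.
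\end{equation}
With $s=1.063+0.165i$, all three $|\kappa_l|$ equal $0.369$. The three ratios are distinct points of a circle, so this matrix lies outside all patterns with one broken ratio or with real $\kappa_l$. For comparison, changing $\delta$ to zero gives the ratios $0.572$, $0.718$ and $1.440$, and hence $\eps=0.43$.

The table also gives a bound valid between its entries. On $[0,m_*]$ the quantity $N=\bar n-m_1^2$ lies between $\Delta m^2_{21}$ and $\Delta m^2_{31}$ and solves
\[
\bar W_3(\Delta m^2_{31}-N)=\bar W_2(N-\Delta m^2_{21})+\bar W_1N,
\]
so it decreases with $m_1$. For $m_a\leq m_1\leq m_b\leq m_*$ we therefore have $\bar n\geq n'\equiv N(m_b)+m_1^2\geq\gamma$, and $\bar n$ may be replaced by $n'$ in Eqn.~(\ref{epsNH}). Moreover, $n'T-P-n'^2=-\det(G(1)-n')$ does not depend on $m_1$. In terms of $t=\bar\eps/\sqrt{1-\bar\eps^2}$, it follows that
\begin{equation}
t(m_1)\geq\left(1-\frac{m_b^2-m_a^2}{\bar n(m_b)}\right)t(m_b).
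\end{equation}
The right side exceeds $0.38$ on each of the five intervals of Table~\ref{tabNH}, which gives $\eps>0.355$. For $m_1\geq7$ meV we have $\eps\geq\sqrt{f(1)}>0.385$. The least breaking for NH thus satisfies
\begin{equation}
0.355<\eps_{\rm NH}\leq0.369 .
\label{NHnum}
\end{equation}

We turn to IH. By Eqns.~(\ref{cassels}) and (\ref{mono}),
\begin{equation}
\eps\geq\eps_{\rm IH}\equiv\left.\frac{2s_{13}m_1m_2}{(1-u_1)m_1^2+(1-u_2)m_2^2}\right|_{m_3=0}=0.2905 .
\label{epsIH}
\end{equation}
By (I), equality is reached for suitable $\theta_{23}$ and $\delta$ exactly when $m_3=0$ and $n=\gamma$. At $m_3=0$ we have $nQ=(1-u_3)P$, so the second condition is $Q=c_{13}^2T/2$. Through Eqn.~(\ref{ident}) it fixes
\begin{equation}
|M_{ee}|=33.9\ \mathrm{meV},\qquad\alpha=\pm50.2^\circ\pmod{180^\circ}.
\end{equation}
This is close to the phase reported for one pattern in Ref.~\cite{Verma}. Eqns.~(\ref{NHnum}) and (\ref{epsIH}) make the need for sizeable breaking quantitative. For example, they exclude $-0.45<\kappa<0.81$ for each one-parameter pattern, in both hierarchies.

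The effective mass $|M_{ee}|$ probed in neutrinoless double beta decay remains confined above the minimum. Let $T_0=2515.2\ \mathrm{meV}^2$ be the value of $T$ at $m_3=0$. The inequality $f(1)\leq\eps^2$ reads
\begin{equation}
m_3^2\leq\frac{T_0}2\left(\sqrt{\frac{1-\eps_{\rm IH}^2}{1-\eps^2}}-1\right).
\label{m3}
\end{equation}
Next, put $w=(T-Q)/Q$ in Eqn.~(\ref{cassels}) and use Eqn.~(\ref{ident}). This gives
\begin{equation}
nQ+\frac{|\det S|^2}{w}\leq\eps^2Q(T-Q)=\eps^2\left[\frac{T^2}4-\left(|M_{ee}|^2-m_c^2\right)^2\right],
\label{window}
\end{equation}
where $m_c^2=H_{ee}-T/2=1120.3\ \mathrm{meV}^2$ is independent of $m_3$. If $|M_{ee}|\leq m_c$, then $w\leq1$ and the left side is at least $P$. Since $T^2/4-P/\eps^2$ decreases with $m_3$, we obtain
\begin{equation}
|M_{ee}|^2\geq m_c^2-\frac{T_0}2\sqrt{1-\eps_{\rm IH}^2/\eps^2}\,.
\label{low}
\end{equation}
In every case the left side of Eqn.~(\ref{window}) is at least $W_1m_1^2+W_2m_2^2$. Using $m_1(m_2-m_3)\geq m_2(m_1-m_3)$, we find
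\begin{equation}
|M_{ee}|^2\leq m_c^2+\sqrt{\frac{T^2}4-\frac{s_{13}^2c_{13}^2\,m_2^2(m_1-m_3)^2}{\eps^2}}\,.
\label{up}
\end{equation}
The product $m_2(m_1-m_3)=(m_1^2-m_3^2)\,m_2/(m_1+m_3)$ decreases with $m_3$. The right side of Eqn.~(\ref{up}) may therefore be evaluated at the largest $m_3$ allowed by Eqn.~(\ref{m3}). Bounds on $\alpha$ follow from
\begin{equation}
\left|\,|M_{ee}|-\sqrt{m_+^2\cos^2\alpha+m_-^2\sin^2\alpha}\,\right|\leq u_3m_3,\qquad m_\pm=u_1m_1\pm u_2m_2,
\label{alpha}
\end{equation}
where both $m_\pm$ increase with $m_3$. Eqns.~(\ref{m3})--(\ref{alpha}) give the ranges of $m_3$, $|M_{ee}|$ and $\alpha$ in Table~\ref{tabIH}. Conservation of $CP$ requires $\sin2\alpha=0$, which these ranges exclude. Together with Eqn.~(\ref{NHnum}), this gives a statement that assumes neither a pattern nor a hierarchy.

\medskip\noindent
\textbf{(III)} \textit{Every Majorana mass matrix with the parameters (\ref{data}) has $\eps\geq\eps_{\rm IH}$, and this bound is attained. If $\eps\leq0.35$, the hierarchy is inverted, $20.4<|M_{ee}|/\mathrm{meV}<44.8$, and $CP$ is violated, with $|\sin2\alpha|>0.37$.}
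\medskip

When the $\kappa_l$ are real, as in Refs.~\cite{Verma,KGV}, this $CP$-violation must also appear in oscillations. Let all three $\kappa_l$ be real with $|\kappa_l|\leq0.35$, and put $\xi=\arg s$. Since $H_{\mu\tau}=s\sum_l(1+\kappa_l)|M_{l\tau}|^2$, the phase of $H_{\mu\tau}$ is $\xi$. Eqn.~(\ref{param}) gives $\mathrm{Im}H_{\mu\tau}=s_{13}s_{12}c_{12}\Delta m^2_{21}\sin\delta$, and the first inequality in Eqn.~(\ref{cassels}) gives $|H_{\mu\tau}|^2\geq P(1-\eps^2)/\eps^2$. With $\sqrt P>365.3\ \mathrm{meV}^2$, we obtain $|\sin\xi|<0.0354\,s_{13}$.

Let $\phi=\arg M_{\mu\tau}$. By Eqn.~(\ref{broken}), $\mathrm{Im}(e^{-i\phi}S)$ is diagonal, with entries of modulus $|M_{\mu\mu}\sin\xi|$ and $|M_{\tau\tau}\sin\xi|$. Undoing the real $\theta_{23}$ rotation preserves the sum of its squared entries. It turns the first row of $S$ into $(d,-s_{13}e^{i\delta}b)$, where
\begin{equation}
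d=s_{12}^2\lambda_1+c_{12}^2\lambda_2,\qquad b=s_{12}c_{12}(\lambda_2-\lambda_1).
\end{equation}
Hence
\begin{equation}
[\mathrm{Im}(e^{-i\phi}d)]^2+2s_{13}^2\,[\mathrm{Im}(e^{i(\delta-\phi)}b)]^2\leq(T-Q)\sin^2\xi .
\end{equation}
The ranges already found give $T-Q=T/2+|M_{ee}|^2-m_c^2<(47\ \mathrm{meV})^2$. Also $|d|\geq m_1\cos2\theta_{12}>18.8$ meV and $|b|\geq\sqrt{m_1m_2}\,\sin2\theta_{12}|\sin\alpha|>17.8$ meV. Modulo $180^\circ$, the phases of $d$ and $e^{i\delta}b$ therefore differ from $\phi$ by less than $0.8^\circ$ and $3.8^\circ$. So $\delta$ lies within $5^\circ$ of $\delta_0=\arg(db^*)$, modulo $180^\circ$. Multiplying out $db^*$, we find
\begin{equation}
\cot\delta_0=-\cos2\theta_{12}\tan\alpha-\frac{\rho}{\sin2\alpha},\qquad
\rho=c_{12}^2\Big(\frac{m_2}{m_1}-1\Big)+s_{12}^2\Big(1-\frac{m_1}{m_2}\Big),
\label{sumrule}
\end{equation}
with $0<\rho<0.016$. Inserting the ranges of $\alpha$ and using Eqn.~(\ref{J}) gives the last two columns of Table~\ref{tabIH}.

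\medskip\noindent
\textbf{(IV)} \textit{For the parameters (\ref{data}) and any real breaking with $|\kappa_l|\leq0.35$, the Dirac phase is within $5^\circ$ of a solution of Eqn.~(\ref{sumrule}). It is neither $CP$-conserving nor maximal. If $|\kappa_l|\leq0.30$, then $|\sin\delta|>0.75$.}
\medskip

Real breaking this small does exist. Take $\det S=0$, that is, $\sum u_i/\lambda_i=0$, which fixes $m_3$ and $\beta$ for each $\alpha$. Then $P=nQ$, $w_0=(T-Q)/Q$ and $\eps_0^2=P/[Q(T-Q)]$. At $Q=T/2$ this gives $m_3=1.6$ meV and $\eps_0=0.297$. The matrix $Y$ is traceless and has rank at most one, so it vanishes and $\chi$ is free. Choose $\chi$ to make $M_{e\mu}/M_{e\tau}$ real. The other two ratios are equal, and they are then real as well because $G_{\mu\tau}$ is real.

In conclusion, we have determined how closely a realistic Majorana mass matrix can obey SSA, allowing every complex breaking pattern and making no expansion in $\theta_{13}$. For NH, the least broken matrix has exactly maximal $CP$-violation and maximal atmospheric mixing. It has $\eps\approx0.37$, with $m_1$ and $|M_{ee}|$ both near $5$ meV. This statement concerns the minimum and its neighbourhood, since larger breaking can conserve $CP$. For IH the least breaking is $\eps=0.29$. Throughout the range $\eps\leq0.35$, $CP$-violation is unavoidable for every pattern, and for real patterns it appears in oscillations. Either a determination of NH or a limit $|M_{ee}|<20$ meV would exclude this entire range. Because $\eps$ is invariant under one-loop running, the same bounds constrain the mass matrix at the seesaw scale.

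\begin{table}[htbp]
\centering
\begin{tabular}{cccccc}
\hline\hline
$m_1$ [meV]&$\sum m_i$ [meV]&$\gamma$ [meV$^2$]&$\bar n$ [meV$^2$]&$\bar\eps$&$|M_{ee}|$ [meV]\\ \hline
0&58.8&101.5&542.0&0.488&1.5\\
2&61.1&109.2&374.6&0.417&2.9\\
4&63.8&132.0&271.7&0.376&4.5\\
5&65.4&149.0&240.2&0.369&5.3\\
6&67.0&169.7&219.4&0.372&6.1\\
7&68.7&193.8&207.5&0.386&7.0\\ \hline
\end{tabular}
\caption{The least breaking for NH, from Eqn.~(\ref{epsNH}). In each row it is attained only at the point (\ref{max}), where $|M_{ee}|=u_1m_1+u_2m_2-u_3m_3$.}
\label{tabNH}
\end{table}

\begin{table}[htbp]
\centering
\begin{tabular}{c|ccc|cc}
\hline\hline
&\multicolumn{3}{c|}{any breaking}&\multicolumn{2}{c}{real breaking}\\
$\eps$ at most&$m_3$ [meV]&$|M_{ee}|$ [meV]&$\alpha$&$\delta$&$|J_{CP}|$\\ \hline
$0.30$&$<2.0$&28.4--40.3&$36^\circ$--$61^\circ$&$49^\circ$--$80^\circ$&$>0.025$\\
$1/3$&$<4.4$&22.4--43.9&$26^\circ$--$74^\circ$&$31^\circ$--$85^\circ$&$>0.017$\\
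$0.35$&$<5.2$&20.4--44.8&$23^\circ$--$79^\circ$&$21^\circ$--$86^\circ$&$>0.011$\\ \hline
\end{tabular}
\caption{Necessary ranges for small breaking, rounded outwards. The phase columns list $\arcsin|\sin\alpha|$ and $\arcsin|\sin\delta|$. The last column also uses $\sin2\theta_{23}>0.985$, which holds in the $3\sigma$ range of Ref.~\cite{NuFit}.}
\label{tabIH}
\end{table}

\end{document}
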